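\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\im}{\ensuremath{\Rightarrow}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title[Algebraicity of primitive compactifications of $\cc^2$]
{A short proof of the algebraicity criterion for primitive normal compactifications of $\cc^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32J05, 14J26; Secondary 13A18}

\begin{document}

\begin{abstract}
Mondal proved that a normal analytic compactification of $\cc^2$ with irreducible curve at infinity is algebraic iff its last key form is a polynomial, iff all of its key forms are, and that the key forms then embed it in a weighted projective space. We give a short proof of this theorem directly from the definition of key forms. Algebraicity produces a polynomial whose pole at infinity is as small as its degree permits. One binomial coefficient in each expansion of this polynomial then excludes negative powers of $x$ from the key forms. Neither Puiseux series nor Gr\"obner bases are needed.
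\end{abstract}

\maketitle

\section{Introduction}

A compactification of $\cc^2$ is called {\em primitive} if it adds a single irreducible curve to $\cc^2$. One obtains normal primitive compactifications by blowing up $\pp^2$ over the line at infinity and then contracting all curves at infinity but one. Grauert's criterion \cite{Gra} decides whether the contraction exists as an analytic surface, and this leaves the following question.

\begin{question} \label{question}
Let $\pi: Y \to \pp^2$ be a birational morphism of nonsingular projective surfaces which is an isomorphism over the complement $X \cong \cc^2$ of a line. Fix an irreducible exceptional curve $E_1$ of $\pi$, and suppose that the union $E'$ of the remaining components of $Y \setminus X$ admits an analytic contraction $\pi': Y \to Y'$. Is the normal surface $Y'$ algebraic?
\end{question}

The answer is the main theorem of Mondal's article \cite{Mon16}. The order of pole $\delta$ along $E_1$ is described by a finite, computable sequence $g_0, \ldots, g_{n+1} \in \cc[x,x^{-1},y]$ of {\em key forms}, and $Y'$ is algebraic exactly when no negative power of $x$ occurs in $g_{n+1}$. In this article we reprove that theorem in full, including the projective embedding (Theorem \ref{main}).

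The only earlier proof we know is Mondal's, on which later work such as \cite{MonII} relies. It translates algebraicity into a Cousin-type problem about descending Puiseux series, using a description of curve germs at infinity from a previous paper. It then compares partial products of conjugates of a Puiseux series with the key forms by a double induction, and concludes with a Gr\"obner basis for the relations among leading forms.

We work instead with the inequality
\[
\frac{\delta(f)}{\deg_y f} \geq \frac{\delta(g_{n+1})}{\deg_y g_{n+1}},
\]
which holds for all non-constant $f$ monic in $y$, and call $f$ {\em extremal} in the case of equality. The hard implications come down to two observations.
\begin{itemize}
\item If a curve on $Y'$ misses the point at infinity of the $y$-axis, then its equation divides an expression $g_{n+1}^N + c_1(x)g_{n+1}^{N-1} + \cdots + c_N(x)$ which is visibly extremal. So the equation is itself extremal (Proposition \ref{growth}).
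\item For each $j$, an extremal polynomial begins with a power of the binomial $g_{j+1} = g_j^{\alpha_j} - \theta_j m_j$. The second term of this power cannot cancel, so the monomial $m_j$ contains no negative power of $x$ (Proposition \ref{binomial}).
\end{itemize}

Several ingredients come from earlier work. The use of a curve avoiding one point at infinity, and the construction of the embedding from the graded ring of $\delta$, are taken from \cite{Mon16}. Extremality, with the total degree in place of $\deg_y$, appears in \cite{MonSign}, where its equivalence with polynomiality of the key forms is deduced from the results we reprove. Reading off the second coefficient of a power is the idea behind the Tschirnhausen transformation of Abhyankar and Moh \cite{AM}, and our descending induction parallels the one in their theorem on approximate roots of a branch (see \cite[Theorem 1.4]{GP}); here the curve may have many branches at infinity. The lemmas of Section \ref{expansion-section} are versions of standard properties of MacLane's key polynomials \cite{Mac}, \cite[Chapter 2]{FJ04}, and Proposition \ref{growth} has a known counterpart over complete valued fields (see \cite[Section 3]{OS}). We prove all of these statements below. Finally, Favre and Jonsson \cite[Appendix A]{FJ07} had earlier constructed polynomial key forms for a special class of valuations.

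\subsection{Organization}
Section \ref{example-section} shows the mechanism of the proof on an example. Section \ref{background-section} fixes the definitions and Section \ref{result-section} states the theorem. The two observations above are established in Section \ref{prep-section}, and the theorem is deduced in Section \ref{proof-section}.

\section{A non-algebraic compactification revisited} \label{example-section}

This section is only an illustration and is not used later. The non-algebraic surface of \cite[Section 2]{Mon16} has key forms
\[
g_0 = x, \quad g_1 = y, \quad g_2 = y^5 - x^2, \quad g_3 = y^5 - x^2 - 5x^{-1}y^4,
\]
with poles of orders $5, 2, 3, 2$. If it were algebraic, the arguments below would give a polynomial of the form
\[
f = g_3^M + \sum c_{a,b,i}\, x^a y^b g_3^i, \qquad 0 \leq b < 5, \quad 0 \leq i < M, \quad 5a + 2b + 2i \leq 2M,
\]
with $M \geq 1$. Consider the coefficient of $y^{5M-1}$ in $f$. The first summand contributes $-5Mx^{-1}$. The others contribute only if $b = 4$ and $i = M-1$, and then $a \leq -2$. So the term $-5Mx^{-1}y^{5M-1}$ survives, and $f$ is not a polynomial after all.

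\section{Background} \label{background-section}

\begin{notation}
We keep the set-up of Question \ref{question}, fix coordinates $(x,y)$ on $X$, and put $R := \cc[x,x^{-1},y]$. A {\em polynomial} is an element of $\cc[x,y]$. The words {\em degree} and {\em monic}, and the symbol $\deg$, always refer to the variable $y$. We write $C_\infty := Y' \setminus X = \pi'(E_1)$, and $\delta(h)$ for the order of pole of $h \in \cc(x,y)$ along $E_1$. Thus $-\delta$ is a discrete valuation, and $\delta(0) = -\infty$. The surface $Y'$ is {\em algebraic} if it is the analytic space of a complete algebraic variety.
\end{notation}

\subsection{Normal surfaces}
We use the following classical facts (see \cite{GR}).
\begin{itemize}
\item[(F1)] On a normal analytic surface, a function holomorphic off a finite set extends holomorphically.
\item[(F2)] A proper bimeromorphic holomorphic map with finite fibres, from a reduced irreducible complex space onto a normal one, is an isomorphism.
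\item[(F3)] Proper holomorphic images of analytic sets are analytic (Remmert), and closed analytic subsets of projective varieties are algebraic (Chow).
\end{itemize}
The map $\pi'$ identifies $Y \setminus E'$ with the complement of a finite set in $Y'$. So by (F1), a function $h \in \cc(x,y)$ is holomorphic on $Y'$ away from the curves of $Y'$ along which it has a pole. Since $Y'$ is compact, it follows that
\begin{equation} \label{positive}
\delta(f) > 0 \quad \text{for every non-constant polynomial } f.
\end{equation}

\subsection{Key forms}

\begin{defn}[{\cite[Definition 3.16]{Mon16}}] \label{key-defn}
The {\em key forms} of $\delta$ are elements $g_0 = x$, $g_1 = y$, $g_2, \ldots, g_{n+1}$ of $R$ with the following properties, where $\eta_j := \delta(g_j)$ and $\alpha_j$ is the least positive integer with $\alpha_j\eta_j \in \zz\eta_0 + \cdots + \zz\eta_{j-1}$.
\begin{itemize}
\item[(K1)] For $1 \leq j \leq n$ we have
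\[
g_{j+1} = g_j^{\alpha_j} - \theta_j m_j, \qquad m_j = x^{\beta_{j,0}} g_1^{\beta_{j,1}} \cdots g_{j-1}^{\beta_{j,j-1}},
\]
where $\theta_j \in \cc^*$, the $\beta_{j,i}$ are integers, and $0 \leq \beta_{j,i} < \alpha_i$ for $i \geq 1$.
\item[(K2)] For $1 \leq j \leq n$ we have $\eta_{j+1} < \alpha_j\eta_j = \delta(m_j)$.
\item[(K3)] Every non-zero $f \in R$ is a $\cc$-linear combination of products $x^{a_0} g_1^{a_1} \cdots g_{n+1}^{a_{n+1}}$ with $a_0 \in \zz$, $a_1, \ldots, a_{n+1} \in \zz_{\geq 0}$ and $\sum_i a_i\eta_i \leq \delta(f)$.
\end{itemize}
\end{defn}

In \cite{Mon16}, (K3) is stated in the equivalent form that $\delta(f)$ is the least weighted degree of an expression of $f$ in the key forms. Since $\delta(x) > 0$, key forms exist: they are obtained from the key polynomials of $-\delta$ \cite[Theorem 2.29]{FJ04} by a change of coordinates. Our proof applies to any sequence satisfying (K1)--(K3).

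\section{Main result} \label{result-section}

\begin{thm} \label{main}
In the set-up of Question \ref{question}, let $g_0, \ldots, g_{n+1}$ be the key forms of $\delta$. These four conditions are equivalent.
\begin{enumerate}
\item \label{algebraic} The surface $Y'$ is algebraic.
\item \label{all} All of $g_0, \ldots, g_{n+1}$ are polynomials.
\item \label{last} The last key form $g_{n+1}$ is a polynomial.
\item \label{extremal} Some non-constant monic polynomial $f$ satisfies $\delta(f)/\deg f = \delta(g_{n+1})/\deg g_{n+1}$.
\end{enumerate}
When they hold, the map $(x,y) \mapsto [1 : g_0 : \cdots : g_{n+1}]$ extends to an isomorphism from $Y'$ onto the closure of the image of $\cc^2$ in the weighted projective space $\pp^{n+2}(1, \delta(g_0), \ldots, \delta(g_{n+1}))$.
\end{thm}

This is \cite[Theorem 4.1]{Mon16} together with the auxiliary condition \eqref{extremal}, through which the proof passes.

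\section{Some preparatory results} \label{prep-section}

\subsection{Expansions in key forms} \label{expansion-section}

For $1 \leq j \leq n+1$ set $d_j := \alpha_1 \cdots \alpha_{j-1}$ (so $d_1 = 1$) and $\lambda_j := \eta_j/d_j$. Since $\sum_{i=1}^{j-1} (\alpha_i - 1)d_i = d_j - 1$, induction using (K1) shows that $g_j$ is monic of degree $d_j$, and that $\deg m_j < d_j$ for $j \leq n$. By (K2),
\begin{equation} \label{slopes}
\lambda_1 > \lambda_2 > \cdots > \lambda_{n+1}.
\end{equation}

Fix $j$ with $1 \leq j \leq n+1$. A {\em $j$-monomial} is an expression $\mu = x^{a_0} g_1^{a_1} \cdots g_j^{a_j}$ with $a_0 \in \zz$ and $a_1, \ldots, a_j \in \zz_{\geq 0}$. Its {\em weight} is $\delta(\mu) = \sum_i a_i\eta_i$. It is {\em reduced} if $a_i < \alpha_i$ for $1 \leq i < j$; there is no condition on $a_0$ or $a_j$. A {\em combination} always means a finite $\cc$-linear combination.

\begin{lemma} \label{basis}
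Every $f \in R$ is in a unique way a combination of reduced $j$-monomials, called its {\em $j$-expansion}. Moreover:
\begin{itemize}
\item[(a)] If $f$ is monic of degree $N$, then its $j$-expansion consists of one monomial $g_1^{a_1} \cdots g_j^{a_j}$ of degree $N$, with coefficient $1$, and terms of smaller degree.
\item[(b)] If $f$ and $g_1, \ldots, g_j$ are polynomials, then $a_0 \geq 0$ in every monomial of the $j$-expansion of $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Each integer $k \geq 0$ can be written uniquely as $\sum_{i=1}^j a_id_i$ with all $a_i \geq 0$ and $a_i < \alpha_i$ for $i < j$. So there is exactly one reduced $j$-monomial with $a_0 = 0$ in each degree, and it is monic. These monomials therefore form a basis of $R$ over $\cc[x,x^{-1}]$, unitriangular with respect to $1, y, y^2, \ldots$. If $g_1, \ldots, g_j$ are polynomials, they likewise form a basis of $\cc[x,y]$ over $\cc[x]$.
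\end{proof}

\begin{lemma} \label{straighten}
Let $\mu$ be a $j$-monomial. Every monomial in the $j$-expansion of $\mu$ has weight at most $\delta(\mu)$, and those of weight exactly $\delta(\mu)$ have the same exponent of $g_j$ as $\mu$.
\end{lemma}

\begin{proof}
We use induction on $(\deg\mu, a_1, \ldots, a_j) \in \zz_{\geq 0}^{j+1}$ in the lexicographic order. If $\mu$ is reduced there is nothing to prove. Otherwise $a_i \geq \alpha_i$ for some $i$ with $1 \leq i < j$, and (K1) gives
\[
\mu = \theta_i\mu' + \mu'', \qquad \mu' := \mu g_i^{-\alpha_i} m_i, \quad \mu'' := \mu g_i^{-\alpha_i} g_{i+1}.
\]
The $j$-monomial $\mu'$ has smaller degree than $\mu$. The $j$-monomial $\mu''$ has the same degree and the same $a_1, \ldots, a_{i-1}$ as $\mu$, but smaller $a_i$. So the lemma holds for both. By (K2), $\mu'$ has the same weight and the same exponent of $g_j$ as $\mu$, while $\mu''$ has smaller weight. Hence the lemma holds for $\mu$.
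\end{proof}

\begin{lemma} \label{bound}
Let $f \in R$ be monic of degree $N$ and a combination of $j$-monomials of weight at most $w$. Then $w \geq N\lambda_j$. If $w = N\lambda_j$, then $M := N/d_j$ is an integer, and $f - g_j^M$ is a combination of $j$-monomials of weight at most $M\eta_j$ in which $g_j$ has exponent less than $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{straighten}, all monomials in the $j$-expansion of $f$ have weight at most $w$. By Lemma \ref{basis}(a) and \eqref{slopes}, the one of degree $N$ has weight $\sum_{i=1}^j a_id_i\lambda_i \geq N\lambda_j$, with equality only if it is a power of $g_j$. The others have degree less than $N$, so their exponent of $g_j$ is less than $N/d_j$.
\end{proof}

\subsection{Extremal polynomials} \label{extremal-section}

By (K3) and Lemma \ref{bound},
\begin{equation} \label{inequality}
\delta(f) \geq \lambda_{n+1}\deg f \quad \text{for every monic } f \in R.
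\end{equation}
We call a monic $f \in R$ {\em extremal} if equality holds. Both sides of \eqref{inequality} are additive on products, so {\em a monic factor of an extremal element is extremal}.

\begin{prop} \label{growth}
Let $f$ be an irreducible polynomial and $C := \{f = 0\} \subseteq \cc^2$. Suppose that
\[
|x| \to \infty \quad \text{and} \quad g_{n+1}(x,y) = O\bigl(|x|^{\eta_{n+1}/\eta_0}\bigr)
\]
as $(x,y)$ tends to infinity on $C$. Then a constant multiple of $f$ is extremal.
\end{prop}

\begin{proof}
By the first hypothesis, $y$ stays bounded on $C$ when $x$ does. Hence $N := \deg f \geq 1$, and the elementary symmetric functions of the roots $y_1(x), \ldots, y_N(x)$ of $f$ are rational functions of $x$ without poles in $\cc$. So the leading coefficient of $f$ divides $f$, and is therefore constant. We may assume that $f$ is monic.

Put $g := g_{n+1}$ and consider
\[
\chi(T) := \prod_{i=1}^N \bigl(T - g(x,y_i(x))\bigr) = T^N + c_1T^{N-1} + \cdots + c_N.
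\]
Being symmetric in the roots, each $c_k$ lies in $\cc[x,x^{-1}]$. The second hypothesis gives $c_k = O(|x|^{k\eta_{n+1}/\eta_0})$ as $x \to \infty$, so that $\delta(c_k) \leq k\eta_{n+1}$. Thus $\chi(g) \in R$ is monic of degree $Nd_{n+1}$ and $\delta(\chi(g)) \leq N\eta_{n+1}$. By \eqref{inequality} it is extremal. It vanishes on $C \setminus \{x = 0\}$, so $f$ divides it in $R$, and $f$ is extremal too.
\end{proof}

\begin{prop} \label{binomial}
If there is a non-constant extremal polynomial, then all key forms are polynomials.
\end{prop}

\begin{proof}
Let $f$ be an extremal polynomial of degree $N \geq 1$. We first show, for $j = n+1, n, \ldots, 1$, that $f$ is a combination of $j$-monomials of weight at most $N\lambda_j$. For $j = n+1$ this is (K3).

Let $1 \leq j \leq n$ and assume the statement for $j+1$. By Lemma \ref{bound}, $M := N/d_{j+1}$ is a positive integer and $f - g_{j+1}^M$ is a combination of terms $\mu g_{j+1}^i$, where $\mu$ is a $j$-monomial, $0 \leq i < M$, and $\delta(\mu) \leq (M-i)\eta_{j+1}$. Substitute $g_{j+1} = g_j^{\alpha_j} - \theta_jm_j$. By (K2), each such term becomes a combination of $j$-monomials of weight
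\[
\delta(\mu) + i\alpha_j\eta_j \leq (M-i)\eta_{j+1} + i\alpha_j\eta_j < M\alpha_j\eta_j = N\lambda_j.
\]
Therefore
\begin{equation} \label{power}
f = \sum_{k=0}^M \binom{M}{k} (-\theta_j)^k\, m_j^k\, g_j^{(M-k)\alpha_j} + \bigl(\text{a combination of $j$-monomials of weight} < N\lambda_j\bigr).
\end{equation}
The monomials in the sum over $k$ have weight $N\lambda_j$. This completes the induction, and shows that \eqref{power} holds for every $j$ with $1 \leq j \leq n$.

Now consider the monomial $m_jg_j^{(M-1)\alpha_j}$, which corresponds to $k = 1$ in \eqref{power}. It is a reduced $j$-monomial by (K1). Every other monomial in \eqref{power} either has smaller weight, or has the same weight and a different exponent of $g_j$. By Lemma \ref{straighten}, none of their $j$-expansions involves $m_jg_j^{(M-1)\alpha_j}$. So this monomial occurs in the $j$-expansion of $f$ with coefficient $-M\theta_j \neq 0$.

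If $g_1, \ldots, g_j$ are polynomials, Lemma \ref{basis}(b) now gives $\beta_{j,0} \geq 0$, so that $g_{j+1}$ is a polynomial as well. Since $g_0 = x$ and $g_1 = y$, the proposition follows by induction on $j$.
\end{proof}

\section{Proof of the main result} \label{proof-section}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The implication \eqref{all} \im\ \eqref{last} is trivial. For \eqref{last} \im\ \eqref{extremal} take $f = g_{n+1}$, and \eqref{extremal} \im\ \eqref{all} is Proposition \ref{binomial}. It remains to prove \eqref{algebraic} \im\ \eqref{extremal}, and to construct the embedding assuming \eqref{all}.

\medskip
\noindent{\bf \eqref{algebraic} \im\ \eqref{extremal}.}
The inclusion of the line $\{x = 0\} \subseteq X$ in $Y$ extends to a morphism $\pp^1 \to Y$. So the closure $\Lambda$ of this line in $Y'$ meets $C_\infty$ in a single point $P$. Let $U$ be an affine Zariski open neighborhood of $P$ in $Y'$. Its complement is infinite, for otherwise all regular functions on $U$ would be constant by (F1). Hence there is an irreducible compact curve $\bar C \subseteq Y'$ with $P \notin \bar C$. In particular $\bar C \neq C_\infty$. By Chow's theorem, applied to the strict transform of $\bar C$ on $Y$, the curve $C := \bar C \cap X$ is the zero set of an irreducible polynomial $f$.

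The functions $1/x$ and $g_{n+1}^{\eta_0}/x^{\eta_{n+1}}$ belong to $R$ and have no pole along $C_\infty$. So they are holomorphic on $Y' \setminus \Lambda$, and the first one vanishes on $C_\infty \setminus \{P\}$. Points tending to infinity on $C$ accumulate only on $\bar C \cap C_\infty$, which is a finite subset of $C_\infty \setminus \{P\}$. Along such points the first function therefore tends to $0$ and the second stays bounded. These are the hypotheses of Proposition \ref{growth}, which gives \eqref{extremal}.

\medskip
\noindent{\bf \eqref{all} \im\ \eqref{algebraic}, and the embedding.}
By \eqref{positive}, all $\eta_j$ are positive. Consider the graded ring
\[
S := \bigoplus_{k \geq 0} \{f \in \cc[x,y] : \delta(f) \leq k\}\, t^k \subseteq \cc[x,y,t].
\]
The monomials in the $(n+1)$-expansion of a polynomial $f$ have weight at most $\delta(f)$ by (K3) and Lemma \ref{straighten}, and have non-negative exponents by Lemma \ref{basis}(b). Hence
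\[
S = \cc[t, g_0t^{\eta_0}, \ldots, g_{n+1}t^{\eta_{n+1}}].
\]
These generators embed $Z := \proj S$ in $\pp^{n+2}(1, \eta_0, \ldots, \eta_{n+1})$. The dense open subset $\{t \neq 0\}$ of $Z$ is $\spec\cc[x,y] = X$, embedded by $[1 : g_0 : \cdots : g_{n+1}]$. So $Z$ is the closure named in the theorem, and it suffices to show that the identity of $X$ extends to an isomorphism $Y' \cong Z$.

Extend $-\delta$ to the valuation $v(\sum_k f_kt^k) := \min_k (k - \delta(f_k))$. Inside $\cc[x,y,t]$ we have $S = \{v \geq 0\}$. We also have $tS = \{v > 0\}$, since $\delta \geq 0$ on non-zero polynomials. Thus $S$ is integrally closed and $tS$ is prime. It follows that $Z$ is normal and that $Z_\infty := Z \setminus X$ is an irreducible curve. The local ring of $Z$ along $Z_\infty$ is
\[
\{f/h : f, h \in \cc[x,y],\ h \neq 0,\ \delta(f) \leq \delta(h)\},
\]
which is also the local ring of $Y$ along $E_1$. So the birational map $Y \dashrightarrow Z$ identifies Zariski neighborhoods of the generic points of $E_1$ and $Z_\infty$. Consequently the identity of $X$ extends to a biholomorphism $\sigma: Y' \setminus F \to Z \setminus G$, where $F$ and $G$ are finite sets.

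Let $W$ be the closure of the graph of $\sigma$ in $Y' \times Z$. It is the image of the closed graph of $Y \dashrightarrow Z$, hence an irreducible compact analytic surface by (F3). Since $\sigma$ is a homeomorphism, every point of $W$ outside the graph of $\sigma$ lies in the finite set $F \times G$. So the bimeromorphic projections $W \to Y'$ and $W \to Z$ have finite fibres. By (F2) both are isomorphisms, which completes the proof.
\end{proof}

\begin{rem}
Section \ref{prep-section} makes no use of the surface $Y'$. Conditions \eqref{all}, \eqref{last} and \eqref{extremal} are therefore equivalent for the order of pole $\delta$ along any curve at infinity with $\delta(x) > 0$, whether or not $E'$ is contractible.
\end{rem}

\end{document}
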